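\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\underline{1}}

\begin{document}

\title[The Calogero--Moser $Q$-operator via Dirichlet integrals]{The Baxter $Q$-operator for the hyperbolic Calogero--Moser system via Dirichlet integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Halln\"as' theorem that an explicit family of integral operators is a $Q$-operator for the hyperbolic Calogero--Moser system. A change of variables and Dirichlet's integral reduce the eigenvalue equation from $N$ to $N-1$ particles. The proof needs no asymptotics, no integration by parts and no limit from the relativistic system, and it covers all positive couplings.
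\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A $Q$-operator turns a many-body spectral problem into an equation in one variable. The notion goes back to Baxter's work on the eight vertex model \cite{Bax72}, and Pasquier and Gaudin \cite{PG92} realised it as an integral operator for the periodic Toda chain. Given commuting Hamiltonians $H_1,\ldots,H_N$, one asks for a family of operators $\cQ_z$ such that
\begin{enumerate}
\item each $\cQ_z$ commutes with each $H_r$;
\item any two members of the family commute;
\item the eigenvalues of $\cQ_z$ obey an ordinary differential or difference equation in $z$, with coefficients determined by the eigenvalues of the $H_r$.
\end{enumerate}

Halln\"as \cite{Hal24} found such a family for the hyperbolic Calogero--Moser system, whose Schr\"odinger operator is
$$
H\equiv-\hbar^2\sum_{i=1}^N\partial_{x_i}^2+\sum_{1\leq i<j\leq N}\frac{g(g-\hbar)\mu^2}{2\sinh^2(\mu(x_i-x_j)/2)},\qquad \hbar,g,\mu>0.
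$$
Write $S_r$ for the $r$th elementary symmetric polynomial. The quantum integrals $H_1,\ldots,H_N$ are normalised so that $H_r$ tends to $S_r(-\ii\hbar\partial_x)$ as the particles move apart, which gives $H=H_1^2-2H_2$. Their joint eigenfunctions, with eigenvalues $S_r(p)$, are
\begin{equation}
\label{Psi}
\Psi_N(p,g;x)\equiv\cW_N(g;x)^{1/2}F_N(p/\hbar\mu,g/\hbar;\mu x).
\end{equation}
Here $F_N$ is the extended $A_{N-1}$ Heckman--Opdam hypergeometric function, recalled in Section \ref{Sec:Eig}, and
$$
\cW_N(g;x)\equiv\prod_{1\leq i<j\leq N}\big[4\sinh^2(\mu(x_i-x_j)/2)\big]^{g/\hbar}.
$$
With $G_N\equiv\{x\in\R^N\mid x_1<\cdots<x_N\}$ and
$$
Q_z(g;x,y)\equiv\exp\left(\frac{\ii z}{\hbar}\sum_{i=1}^N(x_i-y_i)\right)\frac{\cW_N(g;x)^{1/2}\cW_N(g;y)^{1/2}}{\prod_{i,j=1}^N\big[2\cosh(\mu(x_i-y_j)/2)\big]^{g/\hbar}},
$$
the central fact is the following integral equation.

\begin{theorem}
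\label{Thm:IntEq}
Let $g>0$ and $x\in\R^N$, and let $z\in\C$ and $p\in\C^N$ satisfy $|\im(p_i-z)|<\mu g/2$ for all $i$. Then
\begin{equation}
\label{IntEq}
\int_{G_N}Q_z(g;x,y)\Psi_N(p,g;y)dy=\phi_z(p,g)\Psi_N(p,g;x),
\end{equation}
where the integral converges absolutely and
\begin{equation}
\label{phi}
\phi_z(p,g)\equiv\prod_{i=1}^N\frac{\Gamma\big(g/2\hbar+\ii(p_i-z)/\hbar\mu\big)\Gamma\big(g/2\hbar-\ii(p_i-z)/\hbar\mu\big)}{\mu\Gamma(g/\hbar)}.
\end{equation}
\end{theorem}

Our proof is an induction on $N$. The $N$-particle eigenfunction is the average of an $(N-1)$-particle eigenfunction over the zeros of a random polynomial. We insert this average in \eqref{IntEq} and take the residues of a rational function as new variables. The $N$ integrations over the residues then form a Dirichlet integral, which produces one factor of \eqref{phi}, and what remains is \eqref{IntEq} for $N-1$ particles. For imaginary $p$ and $z$ all integrands are positive, so the same computation also proves convergence.

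Properties (1)--(3) follow for the operators
$$
(\cQ_zf)(x)\equiv\int_{G_N}Q_z(g;x,y)f(y)dy,\qquad f\in L^2(G_N).
$$
As in \cite{Hal24}, each $H_r$ is made self-adjoint by the eigenfunction transform; see Section \ref{Sec:QOp}.

\begin{theorem}
\label{Thm:QOp}
Let $g>0$. For $z\in\R$, the operator $\cQ_z$ is bounded and self-adjoint, and
\begin{equation}
\label{Com}
[\cQ_z,H_r]=0,\qquad[\cQ_z,\cQ_{z'}]=0,\qquad r=1,\ldots,N,\quad z'\in\R.
\end{equation}
With $E(\gamma;p)\equiv\prod_{i=1}^N(\gamma+p_i)$, its eigenvalues, continued meromorphically in $z$, satisfy
\begin{equation}
\label{Diff}
E(\ii\mu(\hbar-g/2)-z;p)\phi_{z-\ii\hbar\mu}(p)=(-1)^NE(\ii\mu g/2-z;p)\phi_z(p).
\end{equation}
\end{theorem}

We know of two earlier proofs. Halln\"as \cite{Hal24} treats $g\geq\hbar$ and real $p,z$. He shows that the integral in \eqref{IntEq} is a joint eigenfunction, using kernel identities, growth estimates for $F_N$, integration by parts and analytic continuation in $g$. He then finds $\phi_z$ by an asymptotic analysis based on the Harish-Chandra expansion.

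Belousov, Cherepanov, Derkachov and Khoroshkin \cite{BCDK25} allow all $g>0$. They start from the commutativity of the relativistic $Q$-operators \cite{BDKK1} and pass to the nonrelativistic limit by means of uniform bounds on the double sine function. A second limit gives an exchange relation between $\cQ_z$ and the raising operator of \cite{HR15}, which is an integral over $\R^{N-1}$. The resulting eigenfunctions are identified with $F_N$ through their asymptotics.

The plan of combining an exchange relation with induction is taken from \cite{BDKK2,BCDK25}. The simplification comes from using a different raising operator, an integral over interlacing variables, for which the exchange relation can be computed directly. This operator is well known: it appears for Jack polynomials in Okounkov and Olshanski \cite{OO97}, and for $F_N$ in, e.g., \cite{Saw97,BG15,AB17}. We reprove the property that we need.

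The method of computation is that of Dixon \cite{Dix05} and Anderson \cite{And91}; see also \cite{FW08}. Indeed, at the level of kernels, our exchange relation is a limiting case of Dixon's transformation formula. Residue coordinates were used in \cite{KMS03} to construct a $Q$-operator for Jack polynomials, and Warnaar \cite{War07} derived Kadell's integral from the Okounkov--Olshanski formula.

The closest work is the recent paper of Cherepanov and Khoroshkin \cite{CK26}. From limits of Dixon's formula, they deduce an exchange relation between the two kinds of raising operator, as well as relations for Baxter operators of interlacing type. They quote \eqref{IntEq} from \cite{BCDK25}. As far as we know, it has not been observed that \eqref{IntEq} itself follows from a Dixon-type computation.

Section \ref{Sec:Eig} lists the standard facts that we use and derives the recursion for the eigenfunctions. Thm.~\ref{Thm:IntEq} is proved in Section \ref{Sec:IntEq}, and Thm.~\ref{Thm:QOp} in Section \ref{Sec:QOp}.

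\section{Joint eigenfunctions}
\label{Sec:Eig}
We put $\lambda\equiv g/\hbar$, $u\equiv p/\hbar\mu$ and $X_i\equiv e^{\mu x_i}$, and write $\R_+\equiv(0,\infty)$ and $\one\equiv(1,\ldots,1)$. For a tuple $X$ of any length, let
$$
[X]^a\equiv\prod_iX_i^a,\qquad\Delta(X)\equiv\prod_{i<j}|X_i-X_j|,
$$
with principal branches. In these variables, the quantum integrals are generated by Sekiguchi's operator
$$
D_N(\gamma)\equiv\det\big(X_i^{N-j}\big)^{-1}\det\Big(X_i^{N-j}\big(X_i\partial_{X_i}+\lambda(N-j)+\gamma\big)\Big),
$$
in the sense that $\sum_{r=0}^N\gamma^{N-r}(\ii/\hbar\mu)^rH_r=\Delta^\lambda D_N(\gamma)\Delta^{-\lambda}$ with $H_0\equiv1$; see \cite{Sek77,OS95}. Clearly,
\begin{equation}
\label{shift}
D_N(\gamma)[X]^a=[X]^aD_N(\gamma+a).
\end{equation}

We use two standard results. The first is the definition of the hypergeometric function; see \cite{HO87,Opd95} and \cite[Section 7]{HR15}. For every $\kappa\in\C^N$, the system
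\begin{equation}
\label{Sys}
D_N(\gamma)f=\prod_{i=1}^N(\gamma+\kappa_i)f,\qquad\gamma\in\C,
\end{equation}
has exactly one symmetric solution that is analytic near $\one$ and equals $1$ at $\one$. It extends to a real-analytic function $\Phi_N(\kappa;X)$ on $\R_+^N$, and $F_N(u,\lambda;\mu x)=[X]^{\lambda(N-1)/2}\Phi_N(\ii u;X)$. By \eqref{Psi}, \eqref{shift} and uniqueness,
\begin{equation}
\label{PsiPhi}
\Psi_N(p,g;x)=\Delta(X)^\lambda\Phi_N(\ii u;X),\qquad[X]^a\Phi_N(\kappa;X)=\Phi_N(\kappa+a\one;X).
\end{equation}

The second concerns the Jack polynomials $P_\nu$ with parameter $1/\lambda$; see \cite[Sections VI.3, VI.4 and VI.10]{Mac95}. They are indexed by partitions $\nu$ with at most $N$ parts and form a basis of the symmetric polynomials. Each $P_\nu$ equals the monomial symmetric polynomial $m_\nu$ plus terms that are lower in the dominance order. Setting $X_N=0$ gives $P_\nu$ in $N-1$ variables if $\nu_N=0$, and gives zero otherwise. The polynomial $P_\nu$ solves \eqref{Sys} with $\kappa_i=\nu_i+\lambda(N-i)$. Finally, for small $X$ and $Z$, we have the Cauchy identity
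\begin{equation}
\label{Cauchy}
\Pi(X,Z)\equiv\prod_{i,k}(1+X_iZ_k)^{-\lambda}=\sum_\nu b_\nu P_\nu(X)P_\nu(Z),\qquad b_\nu\neq0.
\end{equation}

Now let $N\geq2$. On the simplex $\Sigma\equiv\{q\in\R_+^N\mid q_1+\cdots+q_N=1\}$, consider the probability measure
$$
d\omega(q)\equiv c\,[q]^{\lambda-1}dq_1\cdots dq_{N-1},\qquad c\equiv\Gamma(N\lambda)/\Gamma(\lambda)^N.
$$
Multiplying $N$ Euler integrals and integrating out the radial variable gives the familiar formula
\begin{equation}
\label{Feyn}
\prod_{i=1}^NA_i^{-\lambda}=\int_\Sigma\Big(\sum_{i=1}^Nq_iA_i\Big)^{-N\lambda}d\omega(q),\qquad A\in\R_+^N.
\end{equation}
For $q\in\Sigma$ and $X\in\C^N$, define the $(N-1)$-tuple $w=w(q,X)$, up to order, by
\begin{equation}
\label{w}
\sum_{i=1}^N\frac{q_i}{\zeta+X_i}=\frac{\prod_{j=1}^{N-1}(\zeta+w_j)}{\prod_{i=1}^N(\zeta+X_i)}.
\end{equation}
The $w_j$ lie in the convex hull of the $X_i$, because for $-\zeta$ outside this hull all terms on the left lie in one open half-plane. For a symmetric function $f$ of $N-1$ variables, we set
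$$
(\Lambda f)(X)\equiv\int_\Sigma f(w(q,X))d\omega(q),\qquad R_N(a)f\equiv[X]^a\Lambda\big([w]^{-a-\lambda}f\big).
$$
Both are symmetric functions of $X$, and both take the value $f(\one)$ at $\one$. The next lemma is the formula of Okounkov and Olshanski \cite{OO97}.

\begin{lemma}
\label{Lem:Jack}
If $\nu$ has at most $N-1$ parts, then $\Lambda P_\nu$ is a multiple of the Jack polynomial $P_\nu$ in $N$ variables.
\end{lemma}

\begin{proof}
By \eqref{w}, $S_r(w)=\sum_iq_iS_r(X)|_{X_i=0}$, which contains only monomials of $S_r(X)$. Hence $\Lambda$ maps the product $\prod_kS_{\nu_k'}$, where $\nu'$ is the conjugate partition, into the span of the $m_\eta$ with $\eta\leq\nu$. These products, the $m_\nu$ and the $P_\nu$ are related by unitriangular matrices, so
$$
\Lambda P_\nu=\sum_{\eta\leq\nu}c_{\nu\eta}P_\eta.
$$
Put $c_{\nu\eta}\equiv0$ in all other cases, including those with $\nu_N>0$. For small $X,Z\in\R_+^N$, we use \eqref{Cauchy}, then \eqref{w} at $\zeta=1/Z_k$, and then \eqref{Feyn}:
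\begin{align*}
\sum_{\nu,\eta}b_\nu c_{\nu\eta}P_\eta(X)P_\nu(Z)&=\int_\Sigma\Pi(w(q,X),Z)d\omega(q)\\
&=\Pi(X,Z)\int_\Sigma\prod_{k}\Big(\sum_i\frac{q_i}{1+X_iZ_k}\Big)^{-\lambda}d\omega(q)\\
&=\Pi(X,Z)\int_\Sigma\int_\Sigma\Big(\sum_{i,k}\frac{q_iq_k'}{1+X_iZ_k}\Big)^{-N\lambda}d\omega(q)d\omega(q').
\end{align*}
The last line is symmetric under $X\leftrightarrow Z$. Thus the triangular matrix $(b_\nu c_{\nu\eta})$ is symmetric, and therefore diagonal.
\end{proof}

The corresponding recursion for $\Phi_N$ is also known; see, e.g., \cite[Thm.~2.1]{AB17}.

\begin{proposition}
\label{Prop:Rec}
For $\kappa\in\C^N$ and $\kappa'\equiv(\kappa_1,\ldots,\kappa_{N-1})$, we have on $\R_+^N$
\begin{equation}
\label{Rec}
\Phi_N(\kappa;\cdot)=R_N(\kappa_N)\Phi_{N-1}(\kappa';\cdot).
\end{equation}
\end{proposition}

\begin{proof}
Comparing eigenvalues in Lemma \ref{Lem:Jack}, we find that
\begin{equation}
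\label{Intertw}
D_N(\gamma)\Lambda f=\gamma\Lambda D_{N-1}(\gamma+\lambda)f
\end{equation}
for Jack polynomials $f$, and hence for all symmetric polynomials.

Let $\mathbb{H}$ be the open right half-plane, and let $f$ be symmetric and holomorphic on $\mathbb{H}^{N-1}$. The discs $U\equiv\{|\zeta-L|<L\}$, $L>0$, exhaust $\mathbb{H}$. The Taylor polynomials $f_n$ of $f$ at $L\one$ are symmetric and converge locally uniformly on $U^{N-1}$. So do the polynomials $D_{N-1}(\gamma+\lambda)f_n$, by the maximum principle: they converge uniformly on each torus $|w_j-L|=L_j$ with distinct radii $L_j<L$, where $D_{N-1}$ has no poles. By the convex hull property, $\Lambda$ preserves locally uniform convergence. Thus $\Lambda f$ is holomorphic on $\mathbb{H}^N$ and \eqref{Intertw} holds for $f$. Together with \eqref{shift}, this gives
$$
D_N(\gamma)R_N(a)f=(\gamma+a)R_N(a)D_{N-1}(\gamma)f.
$$

Suppose that $\Phi_{N-1}$ extends holomorphically to $\mathbb{H}^{N-1}$, as $\Phi_1(\kappa;X)=X^\kappa$ does. Then the right-hand side of \eqref{Rec} is a symmetric holomorphic solution of \eqref{Sys} on $\mathbb{H}^N$ with value $1$ at $\one$. By uniqueness it is an extension of $\Phi_N$, and the induction is complete.
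\end{proof}

Since $\omega$ is a positive measure, iterating \eqref{Rec} shows that
\begin{equation}
\label{Pos}
\Phi_N(\re\kappa;X)>0,\qquad|\Phi_N(\kappa;X)|\leq\Phi_N(\re\kappa;X),\qquad X\in\R_+^N.
\end{equation}

\section{Integral equation}
\label{Sec:IntEq}
Let $C_N\equiv\{Y\in\R^N\mid0<Y_1<\cdots<Y_N\}$. In the variables of Section \ref{Sec:Eig}, the operator to be diagonalised is
$$
(T_Nf)(X)\equiv[X]^\lambda\int_{C_N}\prod_{i,l=1}^N(X_i+Y_l)^{-\lambda}f(Y)\Delta(Y)^{2\lambda}\frac{dY}{[Y]},\qquad X\in\R_+^N.
$$
The composition $T_NR_N(a)$ is an integral over $(Y,q)\in C_N\times\Sigma$, and we begin by changing variables in it. Let $w=w(q,Y)$, arranged in increasing order, put $w_0\equiv0$, and define $\tau=(\tau_0,\ldots,\tau_{N-1})$ by
\begin{equation}
\label{tau}
\frac{\prod_{l=1}^N(\zeta+Y_l)}{\prod_{j=0}^{N-1}(\zeta+w_j)}=1+\sum_{j=0}^{N-1}\frac{\tau_j}{\zeta+w_j}.
\end{equation}
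The symbols $[w]$, $\Delta(w)$ and $dw$ refer to $w_1,\ldots,w_{N-1}$ only.

\begin{lemma}
\label{Lem:CoV}
The map $(Y,q)\mapsto(w,\tau)$ is a bijection from $C_N\times\Sigma$ onto $C_{N-1}\times\R_+^N$. Under it, $[Y]=\tau_0[w]$ and
\begin{equation}
\label{Meas}
\Delta(Y)^{2\lambda}\frac{dY}{[Y]}\,d\omega(q)=c\,[w]^\lambda\Delta(w)^{2\lambda}\frac{dw}{[w]}\,(\tau_1\cdots\tau_{N-1})^{\lambda-1}\frac{d\tau}{\tau_0}.
\end{equation}
\end{lemma}

\begin{proof}
Both sets parametrise the pairs $(Y,w)$ with
$$
0<Y_1<w_1<Y_2<\cdots<w_{N-1}<Y_N.
$$
Indeed, for such a pair the residues in \eqref{w} and \eqref{tau},
$$
q_i=\frac{\prod_{j=1}^{N-1}(w_j-Y_i)}{\prod_{l\neq i}(Y_l-Y_i)},\qquad\tau_j=\frac{\prod_{l=1}^N(Y_l-w_j)}{\prod_{0\leq k\leq N-1,\,k\neq j}(w_k-w_j)},
$$
are positive, and $\sum_iq_i=1$. Conversely, positive residues force a zero between any two consecutive poles, and in \eqref{tau} one more zero to the left of all poles.

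With $M\equiv\prod_{l=1}^N\prod_{j=1}^{N-1}|Y_l-w_j|$, the residue formulas give
$$
[q]=\frac{M}{\Delta(Y)^2},\qquad\tau_0=\frac{[Y]}{[w]},\qquad\tau_1\cdots\tau_{N-1}=\frac{M}{[w]\Delta(w)^2}.
$$
They also give $\partial q_i/\partial w_j=q_i/(w_j-Y_i)$ and $\partial\tau_j/\partial Y_l=\tau_j/(Y_l-w_j)$. By Cauchy's determinant, at fixed $Y$ and at fixed $w$ respectively,
$$
dq_1\cdots dq_{N-1}=\frac{\Delta(w)}{\Delta(Y)}dw,\qquad d\tau=\frac{\Delta(Y)}{[w]\Delta(w)}dY.
$$
Hence both sides of \eqref{Meas} equal $cM^{\lambda-1}\Delta(Y)\Delta(w)\,dY\,dw/[Y]$.
\end{proof}

We can now compute the exchange relation. Let $B$ denote Euler's Beta function.

\begin{lemma}
\label{Lem:Exch}
Let $0<\re a<\lambda$. Let $f$ be a symmetric continuous function on $\R_+^{N-1}$ such that $T_{N-1}|f|$ is locally bounded. Then, with absolutely convergent integrals,
\begin{equation}
\label{Exch}
T_NR_N(a)f=B(a,\lambda-a)R_N(a)T_{N-1}f.
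\end{equation}
\end{lemma}

\begin{proof}
Assume first that $a$ is real and $f\geq0$, so that we may integrate in any order. Setting $\zeta=X_i$ in \eqref{tau} gives
$$
\prod_{l=1}^N(X_i+Y_l)=X_iA_i\prod_{j=1}^{N-1}(X_i+w_j),\qquad A_i\equiv1+\sum_{j=0}^{N-1}\frac{\tau_j}{X_i+w_j}.
$$
By Lemma \ref{Lem:CoV}, therefore,
\begin{equation}
\label{LHS}
(T_NR_N(a)f)(X)=\int_{C_{N-1}}J(w)\prod_{i=1}^N\prod_{j=1}^{N-1}(X_i+w_j)^{-\lambda}f(w)\Delta(w)^{2\lambda}\frac{dw}{[w]},
\end{equation}
where
$$
J(w)\equiv c\int_{\R_+^N}\tau_0^{a-1}(\tau_1\cdots\tau_{N-1})^{\lambda-1}\prod_{i=1}^NA_i^{-\lambda}d\tau.
$$
We apply \eqref{Feyn} to the last product, with a new integration variable $q\in\Sigma$. Writing $v\equiv w(q,X)$, we get from \eqref{w}
$$
\sum_{i=1}^Nq_iA_i=1+\sum_{j=0}^{N-1}\beta_j\tau_j,\qquad\beta_j\equiv\sum_{i=1}^N\frac{q_i}{X_i+w_j}=\frac{\prod_{k=1}^{N-1}(v_k+w_j)}{\prod_{i=1}^N(X_i+w_j)}.
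$$
The integral over $\tau$ is now Dirichlet's integral
$$
\int_{\R_+^N}\Big(1+\sum_j\beta_j\tau_j\Big)^{-s}\prod_j\tau_j^{a_j-1}d\tau=\frac{\Gamma(s-\sum_ja_j)}{\Gamma(s)}\prod_j\Gamma(a_j)\beta_j^{-a_j},
$$
valid for $\re a_j>0$ and $s>\sum_j\re a_j$. Here $s=N\lambda$, $a_0=a$ and $a_j=\lambda$ for $j\geq1$, so
$$
J(w)=B(a,\lambda-a)\int_\Sigma\beta_0^{-a}(\beta_1\cdots\beta_{N-1})^{-\lambda}d\omega(q).
$$
We insert this in \eqref{LHS}. The factors $X_i+w_j$ with $j\geq1$ cancel, and $\beta_0=[v]/[X]$. What remains is
$$
B(a,\lambda-a)[X]^a\int_\Sigma[v]^{-a}\int_{C_{N-1}}\prod_{k,j=1}^{N-1}(v_k+w_j)^{-\lambda}f(w)\Delta(w)^{2\lambda}\frac{dw}{[w]}\,d\omega(q).
$$
This is the right-hand side of \eqref{Exch}. It is finite, since each $v_k$ lies between $\min_iX_i$ and $\max_iX_i$.

For general $a$ and $f$, the modulus of each integrand is the integrand for $\re a$ and $|f|$. Fubini's theorem then justifies the same computation.
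\end{proof}

\begin{proof}[Proof of Thm.~\ref{Thm:IntEq}]
We claim that, with an absolutely convergent integral,
\begin{equation}
\label{TPhi}
T_N\Phi_N(\kappa;\cdot)=\prod_{i=1}^NB(\kappa_i,\lambda-\kappa_i)\,\Phi_N(\kappa;\cdot),\qquad0<\re\kappa_i<\lambda.
\end{equation}
For $N=1$ this is the Beta integral. Assume it for $N-1$, and let $f\equiv\Phi_{N-1}(\kappa';\cdot)$. By \eqref{Pos}, $T_{N-1}|f|$ is at most a constant multiple of $\Phi_{N-1}(\re\kappa';\cdot)$, so Lemma \ref{Lem:Exch} applies. Combined with \eqref{Rec}, it yields \eqref{TPhi} for $N$.

To return to the original variables, put $Y_i\equiv e^{\mu y_i}$ and $b\equiv\lambda/2-\ii z/\hbar\mu$. Then $dy=\mu^{-N}dY/[Y]$ and
$$
Q_z(g;x,y)=\Delta(X)^\lambda\Delta(Y)^\lambda[X]^{\lambda-b}[Y]^b\prod_{i,l=1}^N(X_i+Y_l)^{-\lambda}.
$$
By \eqref{PsiPhi}, the left-hand side of \eqref{IntEq} equals
$$
\mu^{-N}\Delta(X)^\lambda[X]^{-b}\big(T_N\Phi_N(\kappa;\cdot)\big)(X),\qquad\kappa_i\equiv\ii u_i+b=\frac{\lambda}{2}+\frac{\ii(p_i-z)}{\hbar\mu}.
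$$
The hypothesis on $p$ and $z$ says precisely that $0<\re\kappa_i<\lambda$. Now \eqref{TPhi} and \eqref{PsiPhi} give \eqref{IntEq}--\eqref{phi}.
\end{proof}

\section{$Q$-operator}
\label{Sec:QOp}
The passage to Thm.~\ref{Thm:QOp} follows \cite[Section 4]{Hal24}, except that we obtain boundedness from Schur's test. We suppress the dependence on $g$.

We need the Plancherel theorem of Opdam \cite{Opd95} and Cherednik \cite{Che97}, combined with the ordinary one for the centre of mass. It states that, for $g>0$ and a suitable constant $C>0$, the transform
$$
(\cF f)(x)\equiv C\int_{G_N}\Psi_N(p;x)\prod_{i<j}\left|\frac{\Gamma(\lambda+\ii(u_i-u_j))}{\Gamma(\ii(u_i-u_j))}\right|f(p)dp,\qquad f\in C_0^\infty(G_N),
$$
extends to a unitary operator on $L^2(G_N)$. The self-adjoint operator $H_r$ is by definition $\cF S_r\cF^*$, where $S_r$ denotes multiplication by $S_r(p)$ on its maximal domain.

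\begin{proof}[Proof of Thm.~\ref{Thm:QOp}]
Let $z\in\R$ and $h\equiv\Psi_N(0;\cdot)$. By \eqref{Pos}, we have $h>0$ on $G_N$ and $|\Psi_N(p;\cdot)|\leq h$ for real $p$. The kernel $|Q_z|=Q_0$ is symmetric, and Thm.~\ref{Thm:IntEq} gives
\begin{equation}
\label{Schur}
\int_{G_N}|Q_z(x,y)|h(y)dy=\phi_0(0)h(x).
\end{equation}
By Schur's test, the integral operator $\cQ_z$ is bounded on $L^2(G_N)$. It is self-adjoint because $\overline{Q_z(x,y)}=Q_z(y,x)$.

For $f\in C_0^\infty(G_N)$, \eqref{Schur} allows us to interchange the two integrations in $\cQ_z\cF f$, and \eqref{IntEq} yields $\cQ_z\cF f=\cF(\phi_zf)$. Since $|\phi_z(p)|\leq\phi_0(0)$ for real $p$, it follows by density that
$$
\cQ_z=\cF\phi_z\cF^*.
$$
Bounded multiplication operators commute with one another. They also preserve the domain of $S_r$ and commute with $S_r$ on it. This proves \eqref{Com}.

Finally, the shift $z\to z-\ii\hbar\mu$ replaces each $\kappa_i=\lambda/2+\ii(p_i-z)/\hbar\mu$ by $\kappa_i-1$, and
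$$
(\kappa_i-1)B(\kappa_i-1,\lambda-\kappa_i+1)=(\lambda-\kappa_i)B(\kappa_i,\lambda-\kappa_i).
$$
Multiplying by $-\ii\hbar\mu$ turns the two prefactors into $p_i-z+\ii\mu(\hbar-g/2)$ and $-(p_i-z+\ii\mu g/2)$. The product over $i$ gives \eqref{Diff}.
\end{proof}

\end{document}
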